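\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\EXP}{\operatorname{\textsf{\upshape E}}}
\newcommand{\PR}{\operatorname{\textsf{\upshape P}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\mbox{}\hfill$\Box$\bigskip}

\begin{document}

\title{On the best constants in the \\
Burkholder--Gundy--Silverstein inequality: \\
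a free boundary selected by transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Burkholder--Gundy--Silverstein inequality bounds the $H^p$ norm of an
analytic function by the $L^p$ norm of the Brownian maximal function of its
real part. We determine its best constant for every $p>0$. For every $p\geq1$,
we also determine the best constant in the corresponding estimate for conjugate
functions and for continuous orthogonal martingales. The constants are moments
of a probability law that is given by a one-dimensional nonlocal free-boundary
problem. For $p>2$, this problem has a continuum of solutions, and a
transversality condition selects the relevant one. For $p=1$, we obtain the
constants by quadratures. The same constants are the limits of the best
constants for the nontangential maximal function as its aperture increases.
\\\\
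{\em MSC2020 subject classification\/}: 60G40, 60G44, 30H10, 42A50, 35R35
\end{abstract}

\section{Introduction}

Let $f=u+iv$ be analytic in the unit disc, with $v(0)=0$. Let $B$ be a planar
Brownian motion started at $0$, let $\sigma$ be its exit time from the disc,
and define $u^*=\sup_{t<\sigma}|u(B_t)|$. Burkholder, Gundy and
Silverstein~\cite{BGS71} proved that $f$ belongs to the Hardy space $H^p$ if
and only if $u^*\in L^p$, for every $p>0$. They deduced the same statement for
the nontangential maximal function, which became a starting point of the
real-variable theory of Hardy spaces (see the survey~\cite{BD11}). The
substantial half of their theorem consists of the inequalities
\begin{equation}
\|f\|_p\leq K_p\|u^*\|_p
\quad\text{and}\quad
\|v\|_p\leq C_p\|u^*\|_p , \label{BGS}
\end{equation}
where the norms on the left are the suprema of the $L^p$ means over concentric
circles. Throughout, $K_p$ and $C_p$ denote the smallest possible constants.
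Orthogonality gives $K_2=\sqrt2$ and $C_2=1$. To the best of our knowledge,
neither constant has been determined for any other $p$.

The situation is different for estimates that involve no maximal function.
Sharp versions of the theorems of Riesz and Kolmogorov, for conjugate functions
or orthogonal martingales, were obtained by Pichorides~\cite{P72},
Davis~\cite{D74}, Ess\'en~\cite{E84}, Ba\~nuelos and Wang~\cite{BW95}, and
Janakiraman~\cite{J04}; see Ba\~nuelos and Os\c{e}kowski~\cite{BO26} for a
recent approach. Since $u^*$ dominates the boundary values of $|u|$, the
results of \cite{P72,E84} yield
\[
C_p\leq\cot\frac{\pi}{2p^*}\quad\text{and}\quad
K_p\leq\csc\frac{\pi}{2p^*},\quad\text{for }p>1\text{ and }
p^*=\max\Bigl\{p,\frac{p}{p-1}\Bigr\}.
\]
These bounds are infinite at $p=1$. Sharp maximal inequalities for martingales
that need not be orthogonal were obtained by Burkholder~\cite{B97},
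Os\c{e}kowski~\cite{O11,O13}, and Ba\~nuelos and Os\c{e}kowski~\cite{BO14},
among others. The closest to our problem is \cite{O11}. It shows that
$\sqrt{2/p}$ is the best constant in $\|Y\|_p\leq C\|\sup|X|\|_p$ for
$1\leq p<2$, when $X$, $Y$ are continuous martingales and $Y$ is differentially
subordinate to $X$. In particular, $C_p\leq\sqrt{2/p}$ in this range.

By conformal invariance, (\ref{BGS}) leads to the optimal stopping of a planar
Brownian motion together with the running maximum of the modulus of one
coordinate. For a one-dimensional diffusion, problems of this kind give rise to
an ODE for the stopping boundary (see Dubins, Shepp and Shiryaev~\cite{DSS93}),
and the maximality principle of Peskir~\cite{P98} often identifies the correct
solution. Rodosthenous and Zervos~\cite{RZ25} showed that this principle can
fail. They parametrised the solutions to their ODE by their behaviour at
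infinity. They then used the transversality condition, which forces a certain
coefficient $A_\infty$ to vanish, to select one of them. We borrow their terminology and
notation for a similar selection that arises, when $p>2$, in a
free-boundary problem that is nonlocal and whose unknown is an occupation
measure rather than a value function.

The purpose of this paper is to determine $K_p$ for all $p>0$ and $C_p$ for all
$p\geq1$. To describe the answer, let $\Lambda$ be the Fourier multiplier on
$\bbr$ with symbol $\xi\tanh\xi$ and, for $b>0$, define
\begin{equation}
D_b=\{y\mid |y|<b\},\ \text{ if }p<2,\qquad\text{and}\qquad
D_b=\{y\mid |y|>b\},\ \text{ if }p>2. \label{Db}
\end{equation}
The free-boundary problem is to find $b>0$, an even probability density $n$ and
a non-negative measure $\nu$ such that
\begin{equation}
(yn)'-\Lambda n+pn=p\nu\ \text{ in }\bbr,\qquad
n=0\text{ outside }D_b\qquad\text{and}\qquad\nu(D_b)=0, \label{FBP}
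\end{equation}
in the sense of distributions. The transversality condition is
\begin{equation}
A_\infty(n):=\lim_{y\uparrow\infty}y^p\int_{|t|>y}n(t)\,\di t=0. \label{TV}
\end{equation}
We prove the following for $p\neq2$.
\smallskip

\noindent(a) For $p<2$, the problem (\ref{FBP}) has exactly one solution. For
$p>2$, it has exactly one solution for each prescribed value of $A_\infty$ in
$[0,\infty[$. These solutions are totally ordered and none of them is maximal
(Theorem~\ref{thm:FBP}).
\smallskip

\noindent(b) If $(b_p,n_p,\nu_p)$ is the solution that satisfies (\ref{TV}),
then
\begin{equation}
K_p^p=\int(1+y^2)^{p/2}\,\nu_p(\di y)\ \ (p>0)\quad\text{and}\quad
C_p^p=\int|y|^p\,\nu_p(\di y)\ \ (p\geq1) \label{answer}
\end{equation}
(Theorems~\ref{thm:main} and~\ref{thm:disc}). The constant $C_p$ is also the
best one for continuous orthogonal martingales under differential subordination
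(Corollary~\ref{cor:mart}).
\smallskip

\noindent(c) The best constants for the nontangential maximal function of
aperture $\gamma$ are at least $K_p$ and $C_p$, and converge to these numbers
as $\gamma\uparrow\infty$ (Theorem~\ref{thm:disc}).
\smallskip

\noindent(d) $C_1$ is the minimum of an explicit ratio of integrals, and $K_1$
is also given by quadratures (Theorem~\ref{thm:p=1}). Furthermore,
$C_p<\sqrt{2/p}$ for $1\leq p<2$, and $K_p\sim\frac2\pi\ln\frac1p$ as
$p\downarrow0$ (Corollary~\ref{cor:bounds}).
\smallskip

For general $p$, we have no closed form for $\nu_p$, but the proof of
Theorem~\ref{thm:FBP} gives a convergent scheme for it. We do not determine
$C_p$ for $p<1$, where $|y|^p$ is not subharmonic, or the exact nontangential
constants for a fixed aperture.

Several other ideas that we use have precedents. Davis~\cite{D76} obtained
sharp constants from self-similar stopping rules at the threshold of
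integrability. The equation in (\ref{FBP}) is that of a quasi-stationary
distribution, and the Gaussian Ornstein--Uhlenbeck process on a half-line is
known to have a continuum of these (see Lladser and San Mart\'in~\cite{LS00}).
Alternating a transition step with a truncation is a familiar device in inverse
first-passage and selection problems (see Anulova~\cite{A80} and De Masi et
al.~\cite{DFPS19}). The lacunary substitution in Section~\ref{sec:disc} is of
the type used by Bourgain~\cite{B83}.

\section{The optimal stopping problem}

Let $Z=X+iY$ be a planar Brownian motion with $Z_0=0$, relative to a filtration
$(\fcal_t)$ that satisfies the usual conditions. We define
\[
S_t=\max_{0\leq s\leq t}|X_s|,\quad T(z)=\inf\{t\mid S_t\geq z\},\quad
\Phi(x+iy)=(\alpha x^2+y^2)^{p/2}\quad\text{and}\quad g(y)=\Phi(1+iy).
\]

\begin{ass}\label{A}{\rm
We have $p\neq2$, and either $\alpha=1$ and $p>0$, or $\alpha=0$ and $p\geq1$.
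}\end{ass}

This assumption is in force from now on. The problem is to find the smallest
$c$ such that
\begin{equation}
\EXP\bigl[\Phi(Z_\tau)\bigr]\leq c\,\EXP\bigl[S_\tau^p\bigr]
\quad\text{for all finite stopping times }\tau. \label{OSP}
\end{equation}

We observe $Z$ at the times when $S$ reaches new levels, and we set
\[
R_s=e^{-s}\,Y_{T(e^s)},\quad\text{for }s\in\bbr .
\]
Optional stopping of the martingales $\cosh(\xi X)e^{i\xi Y}$ shows that $R$ is
a stationary Markov process relative to $(\fcal_{T(e^s)})$. Its marginal law is
$\lambda(\di y)=\di y/(2\cosh(\pi y/2))$, and its semigroup is given by
\[
P_h\varphi(y)=\EXP\bigl[\varphi(e^{-h}y+N_h)\bigr],\quad\text{where}\quad
\EXP\bigl[e^{i\xi N_h}\bigr]=\frac{\cosh(e^{-h}\xi)}{\cosh\xi}.
\]
Since $X$ and $Y$ are independent, the law of $N_h$ is a mixture of centred
Gaussian laws. It has a bounded, continuous and strictly positive density
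$q_h$. The operators $P_h$ preserve Schwartz functions and, for such a function
$\varphi$,
\begin{equation}
h^{-1}(P_h\varphi-\varphi)\longrightarrow
\lcal\varphi:=-y\varphi'-\Lambda\varphi
\quad\text{uniformly, as }h\downarrow0. \label{gen}
\end{equation}
The formula $\int_0^\infty\sin(\xi t)/\sinh(\pi t/2)\,\di t=\tanh\xi$ gives
\begin{equation}
-\Lambda\varphi(y)=\mathrm{p.v.}\!\int\bigl(\varphi(t)-\varphi(y)\bigr)k(t-y)\,\di t ,
\label{Lam}
\end{equation}
where $k$ is the even function defined for $t>0$ by
\[
k(t)=-\bar k'(t)=\frac{\pi\cosh(\pi t/2)}{4\sinh^2(\pi t/2)},\quad
\text{with}\quad\bar k(t)=\frac1{2\sinh(\pi t/2)}.
\]
The function $t\mapsto e^{\pi t/2}k(t)$ is decreasing in $]0,\infty[$. All
cumulants of $N_h$ are $O(h)$. The binomial theorem and Young's inequality
therefore imply that, for every even integer $q\geq2$ and every
$q'\in\mbox{}]0,q[$, there is a constant $C$ such that
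\begin{equation}
\EXP\bigl[(e^{-h}y+N_h)^q\bigr]\leq e^{-q'h}y^q+Ch
\quad\text{for all }y\in\bbr\text{ and }h\in\mbox{}]0,1]. \label{mom}
\end{equation}

Let $\ccal$ be the class of non-negative even functions of polynomial growth
that are decreasing in $|y|$ if $p<2$, and increasing in $|y|$ if $p>2$.
Convolution with a centred Gaussian density preserves $\ccal$, and hence so
does $P_h$. For symmetric probability measures, we write
\[
m\preceq m'\quad\Leftrightarrow\quad m(D_a)\leq m'(D_a)\text{ for all }a>0 .
\]
Equivalently, $\int\varphi\,\di m\leq\int\varphi\,\di m'$ for all
$\varphi\in\ccal$. It follows that $m\preceq m'$ implies $mP_h\preceq m'P_h$.

\begin{lem}\label{lem:f}
The function $\Phi$ is subharmonic. For every $h>0$, the continuous function
$f_h=e^{ph}P_hg-g$ belongs to $\ccal$.
\end{lem}
\pf Define $Q=\varepsilon+\alpha x^2+y^2$ and $\Phi_\varepsilon=Q^{p/2}$, where
$\varepsilon>0$ if $p<2$ and $\varepsilon=0$ if $p>2$. Then
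\[
\Delta\Phi_\varepsilon=p(p-1+\alpha)Q^{p/2-1}+p(2-p)\varepsilon Q^{p/2-2}.
\]
Thus, $\Delta\Phi_\varepsilon(x+i\,\cdot)\in\ccal$ for every $x$. Start a
planar Brownian motion $Z'=X'+iY'$ at $1+iy$ and let $T'$ be the first time
when $|X'|=e^h$. By It\^o's formula,
\[
\EXP\bigl[\Phi_\varepsilon(Z'_{T'})\bigr]-\Phi_\varepsilon(1+iy)
=\frac12\EXP\biggl[\int_0^{T'}\Delta\Phi_\varepsilon(Z'_t)\,\di t\biggr].
\]
Conditioning on $X'$ shows that the right-hand side belongs to $\ccal$ as a
function of $y$. The left-hand side equals $f_h(y)$ if $p>2$, and converges to
$f_h(y)$ as $\varepsilon\downarrow0$ if $p<2$. \epf

We denote by $\mcal$ the family of symmetric probability measures $m$ such that
the distribution $\nu_m:=p^{-1}\bigl((ym)'-\Lambda m+pm\bigr)$ is a
non-negative measure. In other words,
\begin{equation}
\int(\lcal+p)\varphi\,\di m=p\int\varphi\,\di\nu_m
\quad\text{for all }\varphi\in C_c^\infty(\bbr). \label{weak}
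\end{equation}
We identify measures with their densities whenever these exist. If a
probability measure $m$ satisfies $m\leq e^{ph}mP_h$, then
\[
\nu_{m,h}:=\frac{e^{ph}mP_h-m}{e^{ph}-1}
\]
is a probability measure. If $m$ also has finite moments of all orders, then
the definition of $f_h$ and (\ref{mom}) yield
\begin{equation}
\int f_h\,\di m=(e^{ph}-1)\int g\,\di\nu_{m,h}\quad\text{and}\quad
\int y^q\,\di\nu_{m,h}\leq C\Bigl(1+\int y^q\,\di m\Bigr) \label{nuh}
\end{equation}
for even $q$, where $C$ does not depend on $m$ or $h\in\mbox{}]0,1]$.

\begin{lem}\label{lem:M}
Every $m\in\mcal$ has the following properties.
\smallskip

\noindent{\rm(I)} $\nu_m$ is a symmetric probability measure and
\begin{equation}
e^{ph}mP_h-m=p\int_0^he^{ps}\nu_mP_s\,\di s\quad\text{for all }h>0. \label{Duh}
\end{equation}
In particular, $m$ has a bounded density, and $\nu_{m,h}\to\nu_m$ weakly as
$h\downarrow0$.
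\smallskip

\noindent{\rm(II)} $\nu_m$ has no atoms.
\smallskip

\noindent{\rm(III)} Outside the support of $m$, the measure $\nu_m$ has the
strictly positive density $p^{-1}\int k(y-t)\,m(\di t)$.
\end{lem}
\pf Choose $\varphi\in C_c^\infty$ with values in $[0,1]$ and equal to $1$ near
$0$. The functions $\lcal[\varphi(\cdot/r)]$ converge boundedly to $0$ as
$r\uparrow\infty$, so (\ref{weak}) gives $\nu_m(\bbr)=1$. Hence (\ref{weak})
extends to Schwartz functions. Applying it to $e^{ps}P_s\varphi$ and
integrating in $s$, we obtain (\ref{Duh}). Since $m\leq e^pmP_1$, the other
claims in (I) follow.

Dominated convergence in the Fourier inversion formula shows that
$s\,q_s(sx)\to1/(\pi(1+x^2))$ uniformly in $x$, as $s\downarrow0$. Therefore,
$\int_0^1q_s(t-e^{-s}t)\,\di s=\infty$ for every $t$. By Fatou's lemma,
$\int_0^1q_s(y-e^{-s}t)\,\di s\to\infty$ as $y\to t$. If $\nu_m$ had an atom at
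$t$, then (\ref{Duh}) would contradict the boundedness of the density of
$mP_1$. This proves (II).

Part (III) follows from (\ref{Lam}) and (\ref{weak}) for test functions
supported outside the support of $m$. \epf

The next result expresses the problem in Lagrange form. It also shows that the
occupation measures of stopping times satisfy the transversality condition.

\begin{lem}\label{lem:Lag}
Let $\tau$ be a stopping time such that $\tau\leq T(z)$ for some $z>0$ and
$\EXP[S_\tau^p]>0$. There exists $m\in\mcal$ such that $A_\infty(m)=0$ and
\[
\EXP\bigl[\Phi(Z_\tau)\bigr]\leq\frac{\EXP[S_\tau^p]}{ph}\int f_h\,\di m
\quad\text{for all }h>0 .
\]
\end{lem}
\pf Define the measure
\[
\widetilde m(\di y)=\int_\bbr e^{ps}\PR\bigl(R_s\in\di y,\ S_\tau\geq e^s\bigr)\,\di s .
\]
It has mass $\EXP[S_\tau^p]/p$ and satisfies $\widetilde m\leq(z^p/p)\lambda$.
The events $\{S_\tau\geq e^s\}$ decrease in $s$ and belong to $\fcal_{T(e^s)}$.
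Hence, the Markov property gives $\widetilde m\leq e^{ph}\widetilde mP_h$ for
all $h>0$. Let $m$ be the symmetrisation of $\widetilde m$, normalised to have
mass $1$. Then $m\in\mcal$ by (\ref{gen}), and $A_\infty(m)=0$ because
$\lambda$ has exponential tails.

The process $U_s=\Phi(Z_{T(e^s)})=e^{ps}g(R_s)$ satisfies
$\EXP[U_{s+h}-U_s\mid\fcal_{T(e^s)}]=e^{ps}f_h(R_s)$ and
$\EXP[U_s]=e^{ps}\int g\,\di\lambda$. Consequently,
\[
\int f_h\,\di\widetilde m
=\EXP\biggl[\int_{-\infty}^{\ln S_\tau}(U_{s+h}-U_s)\,\di s\biggr]
=\int_0^h\EXP\bigl[\Phi\bigl(Z_{T(e^sS_\tau)}\bigr)\bigr]\,\di s
\geq h\EXP\bigl[\Phi(Z_\tau)\bigr].
\]
For the inequality, we used three facts: $\Phi(Z)$ is a submartingale,
$T(e^sS_\tau)$ is a stopping time between $\tau$ and $T(e^hz)$, and
$\sup_{t\leq T(e^hz)}|Z_t|$ has finite moments of all orders. \epf

In view of Lemmas~\ref{lem:f} and~\ref{lem:Lag}, we look for the largest
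element of $\mcal$, in the order $\preceq$, subject to $A_\infty=0$.

\section{The free-boundary problem}

In the notation above, a solution to (\ref{FBP}) is a pair
$(b,n)\in\mbox{}]0,\infty[\mbox{}\times\mcal$ such that $n(D_b)=1$ and
$\nu_n(D_b)=0$. By Lemma~\ref{lem:M}.(III), the support of $n$ is then the
whole closure of $D_b$. In particular, $n$ determines $b$.

Given a symmetric measure $m$ without atoms, we denote by $F_m$ the odd
function such that $F_m(y)=m([-y,y])$ for $y\geq0$. We also define
\[
\acal_0V=yV'-\Lambda V\quad\text{and}\quad\acal V=\acal_0V+pV .
\]
If $m\in\mcal$, then $F_m$ is Lipschitz and
\begin{equation}
\acal F_m=pF_{\nu_m}, \label{AF}
\end{equation}
because the two sides are odd distributions with the same derivative.

\begin{lem}\label{lem:touch}
Let $V$ be a bounded odd Lipschitz function whose minimum over $[0,\infty[$ is
strictly negative and is attained at $y_0$. If $\acal_0V\leq\Xi$ in the sense
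of distributions near $y_0$, for a continuous function $\Xi$, then
$\Xi(y_0)\geq2|V(y_0)|\bar k(y_0)$.
\end{lem}
\pf If $W$ is odd, bounded and smooth, and $y>0$, then (\ref{Lam}) gives
\[
-\Lambda W(y)=\mathrm{p.v.}\!\int_0^\infty\bigl(W(t)-W(y)\bigr)
\bigl(k(t-y)-k(t+y)\bigr)\,\di t-2W(y)\bar k(y).
\]
Here $k(t-y)\geq k(t+y)$. Hence, if $y>0$ minimises $W$ over $[0,\infty[$, then
\begin{equation}
\acal_0W(y)\geq-2W(y)\bar k(y). \label{minp}
\end{equation}

Let $V_\varepsilon$ be the convolution of $V$ with an even mollifier supported
in $[-\varepsilon,\varepsilon]$. Mollification commutes with $\Lambda$, and the
mollification of $yV'$ differs from $yV_\varepsilon'$ by $O(\varepsilon)$
because $V$ is Lipschitz. Thus, $\acal_0V_\varepsilon\leq\Xi+o(1)$ uniformly
near $y_0$. Choose a smooth odd function $\chi$ that vanishes at $y_0$, is
strictly positive elsewhere in $]0,\infty[$, and equals $1$ for large $y$. For
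fixed $\delta>0$ and small $\varepsilon$, the function
$V_\varepsilon+\delta\chi$ attains its minimum over $[0,\infty[$ at a point
$y_\varepsilon$, and $y_\varepsilon\to y_0$. We apply (\ref{minp}) to this
function at $y_\varepsilon$, let $\varepsilon\downarrow0$ and then let
$\delta\downarrow0$. \epf

The following comparison result shows that a solution to (\ref{FBP}) dominates
every element of $\mcal$ whose tail coefficient does not exceed its own.

\begin{thm}\label{thm:comp}
Let $(b,n)$ be a solution to (\ref{FBP}) and let $m\in\mcal$. If $p>2$, suppose
that
\begin{equation}
\limsup_{y\uparrow\infty}y^p\bigl(m(D_y)-n(D_y)\bigr)\leq0. \label{tail}
\end{equation}
Then $m\preceq n$.
\end{thm}
\pf {\em The case $p<2$.} Let $L=b+2$ and let $w$ be the odd function equal to
$\min\{y,L\}$ for $y\geq0$. For $y\in\mbox{}]0,b[$, we calculate
\[
\acal_0w(y)=y-\int_{L-y}^{L+y}\bar k(t)\,\di t\geq y\bigl(1-2\bar k(2)\bigr)>0 .
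\]
Suppose that $E$ is a bounded odd Lipschitz function such that
\begin{equation}
E\geq0\text{ in }]0,\infty[,\qquad\acal E\leq0\text{ in }]0,b[
\qquad\text{and}\qquad\inf_{y\geq b}E(y)>0. \label{Eprops}
\end{equation}
Choose $\varepsilon>0$ such that $E\geq\varepsilon w$ in $[b,\infty[$. In
$]0,b[$, we have
$\acal_0(E-\varepsilon w)\leq-pE-\varepsilon\acal_0w\leq0$. By
Lemma~\ref{lem:touch}, $E-\varepsilon w$ cannot have a strictly negative
minimum there. Therefore, $E\geq\varepsilon w$ in $[0,\infty[$.

The function $F_n$ satisfies (\ref{Eprops}) by (\ref{AF}). Both $F_m$ and $F_n$
are bounded by a multiple of $w$ in $[0,\infty[$. It follows that
$\kappa=\sup_{y>0}F_m(y)/F_n(y)$ is finite. If $\kappa>1$, then
$E=\kappa F_n-F_m$ also satisfies (\ref{Eprops}), since $E\geq\kappa-1$ in
$[b,\infty[$. Hence $E\geq\varepsilon'F_n$ for some $\varepsilon'>0$, which
contradicts the definition of $\kappa$. Thus, $F_m\leq F_n$ in $[0,\infty[$.
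\smallskip

{\em The case $p>2$.} In $[0,\infty[$, define $H_m=1-F_m$ and $H_n=1-F_n$. The
function $H_n$ is strictly positive and equals $1$ in $[0,b]$. Choose a smooth
odd function $G$ such that $\rho=1-G$ is strictly positive in $[0,\infty[$ and
equals $y^{-p}+y^{-p-1}$ for large $y$. The exponential decay of $k$ implies
that $\Lambda G(y)=O(y^{-p-2})$. Therefore, the bounded continuous function
$\Xi=p-\acal G$ satisfies
\[
\Xi(y)=y\rho'(y)+p\rho(y)+\Lambda G(y)=-y^{-p-1}+O(y^{-p-2})<0
\quad\text{for all }y\geq L,
\]
for some $L>0$.

Suppose that $H_m>H_n$ at some point. Then there is $\kappa_0>1$ such that
\[
\kappa:=\sup_{y\geq0}\frac{H_m(y)-\delta\rho(y)}{H_n(y)}\geq\kappa_0
\quad\text{for all sufficiently small }\delta>0 .
\]
The ratio is at most $1$ in $[0,b]$. By (\ref{tail}), it is also at most $1$
for large $y$. Hence, the supremum is attained at some $y_\delta>b$. Define
$V=F_m-\kappa F_n-\delta G$. In $[0,\infty[$, the function
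\[
E=\kappa H_n+\delta\rho-H_m=\kappa+\delta-1+V
\]
is non-negative, and it vanishes at $y_\delta$. In $]b,\infty[$, (\ref{AF})
gives $\acal F_n=p$ and $\acal F_m\leq p$, so
\[
\acal_0V\leq p-\kappa p-\delta(p-\Xi)-pV=-pE+\delta\Xi\leq\delta\Xi .
\]
Lemma~\ref{lem:touch} now yields
$\delta\,\Xi(y_\delta)\geq2(\kappa_0-1)\bar k(y_\delta)>0$. Consequently,
$y_\delta<L$ and $\delta\sup|\Xi|\geq2(\kappa_0-1)\bar k(L)$. This is false for
small $\delta$. \epf

We construct solutions by a truncation scheme. Fix $h\in\mbox{}]0,1]$. Given a
symmetric probability measure $\mu$, there is a unique $\beta(\mu)>0$ such that
$\mu P_h(D_{\beta(\mu)})=e^{-ph}$. Let $\Pi\mu$ be the restriction of
$e^{ph}\mu P_h$ to $D_{\beta(\mu)}$. Since the sets $D_a$ are nested,
\begin{equation}
\Pi\mu(D_a)=\min\bigl\{1,\ e^{ph}\mu P_h(D_a)\bigr\}\quad\text{for all }a>0 .
\label{Pi}
\end{equation}
In particular, $\Pi$ preserves the order $\preceq$.

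Fix $A\geq0$, with $A=0$ if $p<2$. Let $\Gamma$ be a symmetric random variable,
independent of $Z$, such that $\PR(|\Gamma|>y)=\min\{1,Ay^{-p}\}$ for $y>0$.
Thus, $\Gamma=0$ if $A=0$. We let $\mu_0$ be the law of $R_0+\Gamma$, and we
define
\begin{equation}
\mu_j=\Pi\mu_{j-1},\quad\beta_j=\beta(\mu_{j-1})\quad\text{and}\quad
E_j=\bigl\{R_{ih}+e^{-ih}\Gamma\in D_{\beta_i}\text{ for all }1\leq i\leq j\bigr\},
\label{scheme}
\end{equation}
where $E_0$ is the sure event. The process $(R_s+e^{-s}\Gamma)_{s\geq0}$ is
Markov with semigroup $(P_s)$. By induction, $\PR(E_j)=e^{-pjh}$, and $\mu_j$
is the law of $R_{jh}+e^{-jh}\Gamma$ conditional on $E_j$.

\begin{thm}\label{thm:FBP}
Let $A$ be as above. The following statements hold true.
\smallskip

\noindent{\rm(I)} The problem (\ref{FBP}) has a unique solution $(b^A,n^A)$
such that $A_\infty(n^A)=A$. If $p>2$ and $A<A'$, then $n^A\preceq n^{A'}$ and
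$b^A\leq b^{A'}$.
\smallskip

\noindent{\rm(II)} The weak limit $\mu^h=\lim_{j\uparrow\infty}\mu_j$ exists
and satisfies $\Pi\mu^h=\mu^h$. As $h\downarrow0$, we have
$\beta(\mu^h)\to b^A$, while $\mu^h\to n^A$ and $\nu_{\mu^h,h}\to\nu_{n^A}$
weakly.
\smallskip

\noindent{\rm(III)} If $A=0$, then each moment of the measures $\mu_j$, $\mu^h$
and $n^0$ is bounded uniformly in $j$ and $h$.
\end{thm}
\pf The law of $\Gamma$ is at most $e^{ph}$ times the law of $e^{-h}\Gamma$.
Since $R$ is stationary, it follows that $\mu_0\leq e^{ph}\mu_0P_h$. By
(\ref{Pi}), $\mu_0\preceq\mu_1$, and hence $\mu_j\preceq\mu_{j+1}$ for all $j$.

Fix an even integer $q>p$ and $q'\in\mbox{}]p,q[$, and define
$M_j=\EXP[R_{jh}^q\mid E_j]$. The inclusion $E_{j+1}\subseteq E_j$, the Markov
property of $R$ and (\ref{mom}) imply that
\[
M_{j+1}\leq e^{ph}\EXP\bigl[R_{(j+1)h}^q\mid E_j\bigr]
\leq e^{-(q'-p)h}M_j+Ce^ph .
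\]
Therefore, $M_j\leq C'$ for a constant $C'$ that does not depend on $j$ or $h$.
This proves the moment bounds in (III) for $\mu_j$, and they pass to weak
limits. We also have
\[
\PR\bigl(e^{-jh}|\Gamma|>y\mid E_j\bigr)\leq e^{pjh}\PR\bigl(|\Gamma|>e^{jh}y\bigr)
\leq Ay^{-p}.
\]
Consequently, for all $y>0$ and $\varepsilon\in\mbox{}]0,1[$,
\begin{equation}
\mu_j\bigl(\{t\mid|t|>y\}\bigr)\leq A\bigl((1-\varepsilon)y\bigr)^{-p}
+C'(\varepsilon y)^{-q}. \label{tight}
\end{equation}
Being monotone and tight, the sequence $(\mu_j)$ has a weak limit $\mu^h$.
Passing to the limit in (\ref{Pi}), we obtain $\Pi\mu^h=\mu^h$. Thus, $\mu^h$
is carried by $D_{\beta(\mu^h)}$, while $\nu_{\mu^h,h}$ is a probability
measure carried by the complement of this set.

By (\ref{tight}), every sequence $h\downarrow0$ has a subsequence along which
$\mu^h$ converges weakly to a probability measure $n$ and
$\beta(\mu^h)\to b\in[0,\infty]$. For $\varphi\in C_c^\infty$, (\ref{gen})
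gives
\[
\int\varphi\,\di\nu_{\mu^h,h}=\int\frac{e^{ph}P_h\varphi-\varphi}{e^{ph}-1}\,\di\mu^h
\longrightarrow\frac1p\int(\lcal+p)\varphi\,\di n .
\]
Hence $n\in\mcal$. Since $\nu_n$ has mass $1$, we also have
$\nu_{\mu^h,h}\to\nu_n$ weakly. One of the measures $n$, $\nu_n$ is carried by
$\{|y|\leq b\}$ and the other by $\{|y|\geq b\}$. Both are probability measures
without atoms, by Lemma~\ref{lem:M}. Therefore, $0<b<\infty$ and $(b,n)$ solves
(\ref{FBP}).

If $p<2$, then $A_\infty(n)=0$ because $n$ has compact support. If $p>2$, then
(\ref{tight}) gives $\limsup y^pn(D_y)\leq A$. In this case, the relation
$\mu_0\preceq n$ gives $\liminf y^pn(D_y)\geq\liminf y^p\mu_0(D_y)\geq A$.
Thus, $A_\infty(n)=A$.

Theorem~\ref{thm:comp} implies both the uniqueness and the ordering in (I).
Uniqueness shows that no passage to subsequences is needed in (II). \epf

From now on, we take $A=0$ in (\ref{scheme}), and we write $b_p=b^0$,
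$n_p=n^0$ and $\nu_p=\nu_{n^0}$. By Lemma~\ref{lem:M},
\begin{equation}
\nu_p(\di y)=\frac1p\biggl(\int k(y-t)\,n_p(t)\,\di t\biggr)
{\bf1}_{\{y\notin D_{b_p}\}}\,\di y . \label{nup}
\end{equation}

\section{The solution to the optimal stopping problem}

The nearly optimal rules stop only when $S$ reaches a new level. Given
$h\in\mbox{}]0,1]$ and an integer $\ell\geq0$, we define
\begin{equation}
J=\inf\bigl\{j\geq1\mid R_{jh}\notin D_{\beta_j}\bigr\}\quad\text{and}\quad
\tau_{h,\ell}=T\bigl(e^{(J\wedge\ell)h}\bigr). \label{tau}
\end{equation}

\begin{thm}\label{thm:main}
The smallest constant in (\ref{OSP}) is $c_\star=\int g\,\di\nu_p$. More
precisely, the following statements hold true.
\smallskip

\noindent{\rm(I)} The inequality (\ref{OSP}) holds with $c=c_\star$. It remains
valid if $Z$ starts from any point of the real axis.
\smallskip

\noindent{\rm(II)} The stopping times in (\ref{tau}) satisfy
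\[
\lim_{h\downarrow0}\lim_{\ell\uparrow\infty}
\frac{\EXP[\Phi(Z_{\tau_{h,\ell}})]}{\EXP[S_{\tau_{h,\ell}}^p]}=c_\star .
\]
\end{thm}
\pf By Theorem~\ref{thm:FBP}.(III) and (\ref{nuh}), the measures
$\nu_{n_p,h}$ and $\nu_{\mu^h,h}$ have uniformly bounded moments of every
order. Both families converge weakly to $\nu_p$. Therefore,
\begin{equation}
\lim_{h\downarrow0}\frac{\int f_h\,\di n_p}{e^{ph}-1}
=\lim_{h\downarrow0}\frac{\int f_h\,\di\mu^h}{e^{ph}-1}=c_\star . \label{lims}
\end{equation}

{\em Proof of part\/} (I). Suppose first that $Z_0=0$. By Fatou's lemma, we may
assume that $\tau\leq T(z)$ for some $z$. We may also assume that
$\EXP[S_\tau^p]>0$, since otherwise $\tau=0$. The measure $m$ of
Lemma~\ref{lem:Lag} has $A_\infty(m)=0$, so $m\preceq n_p$ by
Theorem~\ref{thm:comp}. Lemma~\ref{lem:f} then gives
\[
\EXP\bigl[\Phi(Z_\tau)\bigr]\leq\frac{\EXP[S_\tau^p]}{ph}\int f_h\,\di n_p .
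\]
Letting $h\downarrow0$ and using (\ref{lims}), we obtain (\ref{OSP}).

Next, let $Z'=X'+iY'$ start from a non-zero real point, which we may take to be
$1$, and let $\tau'$ be a finite stopping time of its filtration. Run an
independent Brownian motion $Z$ from $0$ up to $T(1)$, and write
$Z_{T(1)}=\epsilon+i\eta$, where $\epsilon=\pm1$. Continue it by setting
$X_{T(1)+t}=\epsilon X'_t$ and
\[
Y_{T(1)+t}=\begin{cases}\eta-Y'_t,&\text{until }Y'\text{ hits }\eta/2,\\
Y'_t,&\text{afterwards}.\end{cases}
\]
The resulting process is a planar Brownian motion in the concatenated
filtration. At $\tau=T(1)+\tau'$, we have $|X_\tau|=|X'_{\tau'}|$,
$|Y_\tau|\geq|Y'_{\tau'}|$ and $S_\tau=\max_{t\leq\tau'}|X'_t|$. The claim for
$Z'$ thus follows from the one for $Z$.
\smallskip

{\em Proof of part\/} (II). We have $\{J>j\}=E_j$ and $\PR(E_j)=e^{-pjh}$.
Summing the increments over the levels $e^{jh}$, we obtain
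\[
\EXP\bigl[\Phi(Z_{\tau_{h,\ell}})\bigr]
=\int g\,\di\lambda+\sum_{j=0}^{\ell-1}\int f_h\,\di\mu_j
\quad\text{and}\quad
\EXP\bigl[S_{\tau_{h,\ell}}^p\bigr]=1+\ell\,(e^{ph}-1).
\]
By Theorem~\ref{thm:FBP}, $\int f_h\,\di\mu_j\to\int f_h\,\di\mu^h$ as
$j\uparrow\infty$. The claim now follows from (\ref{lims}). \epf

\begin{cor}\label{cor:mart}
Let $X$, $Y$ be real continuous local martingales such that $X_0$ is a
constant, $Y_0=0$ and $\langle X,Y\rangle=0$. Suppose that
$\langle X\rangle=\langle Y\rangle$ if $\alpha=1$, and that
$\langle X\rangle-\langle Y\rangle$ is increasing if $\alpha=0$. Then
\[
\EXP\bigl[\Phi(X_\tau+iY_\tau)\bigr]\leq c_\star\EXP\Bigl[\max_{t\leq\tau}|X_t|^p\Bigr]
\]
for every finite stopping time $\tau$, and $c_\star$ is the best constant.
\end{cor}
\pf If $\langle X\rangle=\langle Y\rangle$, then $X+iY$ is a time-changed
planar Brownian motion, possibly on an enlarged space
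(see \cite[Chapter~V, \S2]{RY99}), and Theorem~\ref{thm:main}.(I) applies. If
$\alpha=0$, we replace $Y$ by $Y+W_{\langle X\rangle-\langle Y\rangle}$, where
$W$ is an independent Brownian motion. The new process is orthogonal to $X$ and
has the same quadratic variation as $X$. By the conditional Jensen inequality,
the replacement does not decrease $\EXP[|Y_\tau|^p]$. Sharpness follows from
Theorem~\ref{thm:main}.(II). \epf

\section{The best constants for analytic functions}
\label{sec:disc}

For $\gamma>1$ and a point $w$ of the unit circle, we define
\[
\Sigma_\gamma(w)=\bigl\{z\mid\ |z-w|<\gamma(1-|z|)\bigr\}
\quad\text{and}\quad
\mathcal N_\gamma u(w)=\sup_{z\in\Sigma_\gamma(w)}|u(z)| .
\]
The circle carries the uniform probability measure. We denote by $K_{p,\gamma}$
and $C_{p,\gamma}$ the best constants in (\ref{BGS}) when $\mathcal N_\gamma u$
replaces $u^*$.

\begin{thm}\label{thm:disc}
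For $p\neq2$, the best constants in (\ref{BGS}) are given by (\ref{answer}).
Furthermore, $K_{p,\gamma}\geq K_p$ for all $\gamma>1$, and
\[
K_{p,\gamma}\leq(1-4/\gamma)^{-1/p}K_p\quad\text{for all }\gamma>4 .
\]
If $p\geq1$, then the same inequalities hold between $C_{p,\gamma}$ and $C_p$.
\end{thm}
\pf {\em The upper bounds.} We apply Corollary~\ref{cor:mart} to $f(B)$,
stopped when $B$ reaches a circle of radius less than $1$. This proves
(\ref{BGS}) with the constants in (\ref{answer}).

For the nontangential bound, we follow the comparison in \cite{BGS71}. Let
$z\in[0,1[$ and $d=1-z$. Since $|e^{i\theta}-z|\geq|\theta|/\pi$ for
$|\theta|\leq\pi$, the harmonic measure at $z$ of
$\{w\mid z\notin\Sigma_\gamma(w)\}$ is at most
\[
\frac1{2\pi}\int_\bbr\frac{2d}{\max\{\gamma d,|\theta|/\pi\}^2}\,\di\theta=\frac4\gamma .
\]
By rotation, the same bound holds at every point of the disc. The strong Markov
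property, applied when $|u(B)|$ first reaches a level $t'>t$, gives
$\PR(\mathcal N_\gamma u(B_\sigma)>t)\geq(1-4/\gamma)\PR(u^*>t')$. Hence
$\|u^*\|_p\leq(1-4/\gamma)^{-1/p}\|\mathcal N_\gamma u\|_p$.
\smallskip

{\em The lower bounds: preliminary analysis.} We treat the two maximal
functions together. Either $w=B_\sigma$ and $\Sigma=\{B_t\mid t<\sigma\}$, or
$w$ is uniformly distributed and $\Sigma=\Sigma_\gamma(w)$. For a function
$\varphi\in L^2$ on the circle, let $\pcal\varphi$ be its Poisson extension,
let $\widetilde\varphi$ be its conjugate function, and define
$M\varphi=\sup_{z\in\Sigma}|\pcal\varphi(z)|$. In both cases,
$\|M\varphi\|_2\leq C\|\varphi\|_2$, by the theorems of Doob and of Hardy and
Littlewood. Also, almost surely, $z\to w$ and $\pcal\varphi(z)\to\varphi(w)$ as
$|z|\to1$ within $\Sigma$.

Let $a$, $\psi$ be bounded functions on the circle, where $\psi$ has mean zero,
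and write $\psi_r(w)=\psi(w^r)$ for integers $r\geq1$. We claim that, as
$r\uparrow\infty$,
\begin{equation}
\widetilde{a\psi_r}(w)-a(w)\widetilde\psi(w^r)\to0\quad\text{and}\quad
\sup_{z\in\Sigma}\bigl|\pcal[a\psi_r](z)-a(w)\pcal\psi(z^r)\bigr|\to0
\label{lac}
\end{equation}
in probability. Suppose first that $a=w^l$ and $\psi=w^{l'}$, where $l'\geq1$.
For large $r$, the first expression vanishes and the second is
$\sup_{z\in\Sigma}|z^{l+rl'}-w^lz^{rl'}|$. This tends to $0$ because $\Sigma$
approaches the circle only at $w$. The case $l'\leq-1$ follows by conjugation.
In general, we approximate first $a$ and then $\psi$ in $L^2$ by trigonometric
polynomials. The errors are small in probability, uniformly in $r$, because $M$
and the conjugation operator are bounded in $L^2$, $w^r$ is uniformly
distributed, and $\pcal\psi_r(z)=\pcal\psi(z^r)$. This proves (\ref{lac}). We
also recall Fej\'er's lemma: $\EXP[\varphi_1(w)\varphi_2(w^r)]\to
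\EXP[\varphi_1(w)]\EXP[\varphi_2(w)]$ for bounded $\varphi_1$, $\varphi_2$.
\smallskip

{\em The lower bounds: construction.} Fix $h$ and write
$\zeta_j=Z_{\tau_{h,j}}$. We prove by induction on $j$ that there is a sequence
of real functions $u$ on the circle, with $|u|\in\{1,e^h,\ldots,e^{jh}\}$,
along which
\begin{equation}
u(w)+i\widetilde u(w)\to\zeta_j\text{ in law}\quad\text{and}\quad
Mu-|u(w)|\to0\text{ in probability}. \label{ind}
\end{equation}
For $j=0$, we take $u=\operatorname{sgn}\re w$. Then $u+i\widetilde u$ is the
boundary function of a conformal map onto $\{|x|<1\}$ that fixes $0$, and
$Mu=|u|=1$.

Let $u$ be a member of the sequence for $j$. With the convention
$D_{\beta_0}=\bbr$, define
\[
a=\operatorname{sgn}(u)\,{\bf1}_{\{|u|=e^{jh},\ e^{-jh}\widetilde u\in D_{\beta_j}\}} .
\]
Let $\psi+i\widetilde\psi$ be the boundary function of a conformal map of the
disc onto the strip $\{|x+e^{jh}|<e^{(j+1)h}\}$ that fixes $0$, and set
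$u_r=u+a\psi_r$. Then $|u_r|=e^{(j+1)h}$ where $a\neq0$, and $u_r=u$ elsewhere.

By (\ref{lac}) and Fej\'er's lemma, $u_r+i\widetilde u_r$ converges in law to
$u(w)+i\widetilde u(w)+a(w)\eta$ as $r\uparrow\infty$. Here $\eta$ is
independent of $w$ and has the law of the exit point of Brownian motion from
this strip. By (\ref{tau}), the law of $\zeta_{j+1}$ is obtained from that of
$\zeta_j$ by the same operation. The real parts take values in a fixed finite
set, and $\im\zeta_j$ has no atoms. Hence, this limit law converges to the law
of $\zeta_{j+1}$ as $u$ runs through the sequence for $j$.

To estimate $Mu_r$, we use (\ref{lac}) to replace $\pcal u_r(z)$ by
$\pcal u(z)+a(w)\pcal\psi(z^r)$. Fix $\delta>0$. If $z\in\Sigma$ and
$|z|\leq1-\delta$, then the modulus of this expression is at most $Mu+o(1)$,
because $\pcal\psi(0)=0$. If $z\in\Sigma$ and $|z|>1-\delta$, then it is at
most $|u_r(w)|+\varepsilon_\delta$, because
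\[
\bigl|u(w)+a(w)\pcal\psi(z^r)\bigr|\leq|u_r(w)| .
\]
Here $\varepsilon_\delta=\sup_{z\in\Sigma,\,|z|>1-\delta}|\pcal u(z)-u(w)|$
tends to $0$ almost surely as $\delta\downarrow0$. Since $|u_r|\geq|u|$, it
follows that
\[
0\leq Mu_r-|u_r(w)|\leq Mu-|u(w)|+o(1),
\]
where $o(1)\to0$ in probability as $r\uparrow\infty$. A diagonal choice of $r$
proves (\ref{ind}) for $j+1$.

Finally, consider the sequence for $j=\ell$ and the analytic functions
$f=\pcal u+i\pcal\widetilde u$, which satisfy $\im f(0)=0$. Since
$Mu\leq e^{\ell h}$ and $|\re\zeta_\ell|=S_{\tau_{h,\ell}}$, (\ref{ind}) yields
\[
\lim\EXP\bigl[(Mu)^p\bigr]=\EXP\bigl[S_{\tau_{h,\ell}}^p\bigr]\quad\text{and}\quad
\liminf\EXP\bigl[\Phi(f(w))\bigr]\geq\EXP\bigl[\Phi(Z_{\tau_{h,\ell}})\bigr].
\]
The lower bounds now follow from Theorem~\ref{thm:main}.(II). \epf

\section{Explicit formulas and estimates}

For $p=1$, the equation in (\ref{FBP}) can be integrated twice to a
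Riemann--Hilbert problem in a strip. Following the classical method (see
Muskhelishvili~\cite{M53}), we use a solution to the adjoint homogeneous
problem. For $b>0$ and $y\in[0,\infty[\mbox{}\setminus\{b\}$, define
\[
\omega_b(y)=|\cosh\pi b-\cosh\pi y|^{-\frac12-\frac1\pi\arctan b}
\exp\biggl(\frac1\pi\int_0^b\frac{\ln|\cosh\pi t-\cosh\pi y|}{1+t^2}\,\di t\biggr).
\]

\begin{thm}\label{thm:p=1}
The following statements hold true.
\smallskip

\noindent{\rm(I)} The best constant $C_1$ is given by
\begin{equation}
C_1=\min_{b>0}\ \frac{\int_b^\infty\omega_b(y)\,\di y}
{\int_0^b\omega_b(y)(1+y^2)^{-1/2}\,\di y}, \label{C1}
\end{equation}
and $b_1$ is the unique minimiser.
\smallskip

\noindent{\rm(II)} Let $\omega=\omega_{b_1}$, and define
$d(t)=-C_1\omega(t)/\sqrt{1+t^2}$ for $t<b_1$ and $d(t)=\omega(t)$ for $t>b_1$.
Then
\[
K_1=\frac{1+b_1C_1}{\sqrt{1+b_1^2}}+\int_{b_1}^\infty
\frac{\sinh\pi y}{(1+y^2)^{3/2}\,\omega(y)}
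\biggl(\mathrm{p.v.}\!\int_0^\infty\frac{d(t)\,\di t}{\cosh\pi t-\cosh\pi y}\biggr)\di y .
\]
\end{thm}
\pf Write $F=F_{n_1}$, and let $\hat n$ be the Fourier transform of $n_1$. It
is real, even, bounded and square-integrable. The function
\[
\gcal(\zeta)=\frac2{\pi i}\int_0^\infty\hat n(\xi)\,
\frac{\sinh\xi\zeta}{\xi\cosh\xi}\,\di\xi
\]
is analytic in the strip $|\re\zeta|<1$, continuous in its closure and
$O(1+|\zeta|)$. It is real on the imaginary axis and purely imaginary on
$[-1,1]$. Moreover,
\[
\gcal(1+iy)=F(y)-iW(y),\quad\text{where}\quad
W(y)=\frac2\pi\int_0^\infty\hat n(\xi)\,\frac{\tanh\xi}{\xi}\cos\xi y\,\di\xi .
\]
We have $W'=-\Lambda F$, so (\ref{AF}) gives $(yF+W)'=F_{\nu_1}$. Also, $F=1$
in $[b_1,\infty[$, and $W(y)\to0$ as $y\uparrow\infty$ by the Riemann--Lebesgue
lemma. Therefore,
\begin{equation}
yF(y)+W(y)=V(y):=\int\max\{y,|t|\}\,\nu_1(\di t)\quad\text{for all }y\geq0 .
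\label{V}
\end{equation}
By (\ref{answer}) and (\ref{nup}), $V\geq C_1$, with equality exactly in
$[0,b_1]$. Similarly, $F\leq1$, with equality exactly in $[b_1,\infty[$.

Fix any $b>0$. The function $\cos\pi\zeta$ maps the open strip into
$\mathbb C\setminus\mbox{}]{-\infty},-1]$. Using principal branches, we can
therefore define the analytic function
\[
\Omega(\zeta)=(\cosh\pi b+\cos\pi\zeta)^{-\frac12-\frac1\pi\arctan b}
\exp\biggl(\frac1\pi\int_0^b\frac{\ln(\cosh\pi t+\cos\pi\zeta)}{1+t^2}\,\di t\biggr).
\]
It is real on both axes and is $O(e^{-\pi|\zeta|/2})$ at infinity. It extends
continuously to the boundary, except for singularities of order less than $1$
at $\pm1\pm ib$. As $\zeta\to1+iy$ with $y>0$, the point $\cos\pi\zeta$ tends
to $-\cosh\pi y$ from the lower half-plane. It follows that
\[
\Omega(1+iy)=\omega_b(y)\,\frac{1-iy}{\sqrt{1+y^2}},\ \text{ if }0<y<b,
\qquad\text{and}\qquad
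\Omega(1+iy)=i\,\omega_b(y),\ \text{ if }y>b .
\]
In view of (\ref{V}), the product $\Theta=\Omega\gcal$ satisfies
\begin{equation}
\im\Theta(1+iy)=\begin{cases}-\omega_b(y)V(y)/\sqrt{1+y^2},&\text{if }0<y<b,\\
\omega_b(y)F(y),&\text{if }y>b.\end{cases} \label{ImT}
\end{equation}

{\em Proof of part\/} (I). We apply Cauchy's theorem to $\Theta$ in
$\{0<\re\zeta<1,\ \im\zeta>0\}$ and take real parts. The two axes contribute
nothing, so $\int_0^\infty\im\Theta(1+iy)\,\di y=0$. Hence,
\[
C_1\int_0^b\frac{\omega_b(y)}{\sqrt{1+y^2}}\,\di y
\leq\int_0^b\frac{\omega_b(y)V(y)}{\sqrt{1+y^2}}\,\di y
=\int_b^\infty\omega_b(y)F(y)\,\di y\leq\int_b^\infty\omega_b(y)\,\di y .
\]
The first inequality is an equality if and only if $b\leq b_1$. The second is
an equality if and only if $b\geq b_1$. This proves (I).
\smallskip

{\em Proof of part\/} (II). Let $b=b_1$ and extend $d$ evenly. By (\ref{ImT})
and the symmetries of $\Theta$, we have $\im\Theta(\pm1+it)=\pm d(t)$, and the
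real parts on the two boundary lines coincide. Cauchy's formula with the
$2$-periodic kernel $\frac\pi2\cot\frac\pi2(\zeta-\zeta_0)$ gives
\[
\Theta(\zeta_0)=\frac i2\int_\bbr d(t)\cot\frac{\pi(1+it-\zeta_0)}2\,\di t .
\]
Letting $\zeta_0\to1+iy$ for $y>b_1$ and taking real parts, we obtain
\[
\omega(y)W(y)=\frac12\,\mathrm{p.v.}\!\int_\bbr d(t)\coth\frac{\pi(t-y)}2\,\di t
=\mathrm{p.v.}\!\int_0^\infty\frac{d(t)\sinh\pi y}{\cosh\pi t-\cosh\pi y}\,\di t .
\]
On the other hand, Taylor's formula for $\sqrt{1+t^2}$ and (\ref{answer}) imply
that
\[
K_1=1+\int_0^\infty\frac{V(y)-y}{(1+y^2)^{3/2}}\,\di y .
\]
Here $V(y)-y$ equals $C_1-y$ in $[0,b_1]$ and $W(y)$ in $]b_1,\infty[$. The
claim follows. \epf

Approximate numerical quadrature in (\ref{C1}) gives $C_1\approx1.25$ and
$b_1\approx0.78$, to be compared with the bound $\sqrt2$ from \cite{O11}. These
decimal values are not certified and are not used in any proof.

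\begin{cor}\label{cor:bounds}
We have $C_p<\sqrt{2/p}$ for all $p\in[1,2[$, and
\[
\lim_{p\downarrow0}\frac{K_p}{\ln(1/p)}=\frac2\pi .
\]
\end{cor}
\pf For $p<2$, the measure $n_p$ has compact support. By truncation and
(\ref{Lam}), the identity (\ref{weak}) for $n_p$ extends to $\varphi=y^2$ and
to $\varphi=\cosh\theta y$, where $0<\theta<\pi/2$. Since
$\lcal y^2=2-2y^2$, we obtain
\[
p\int y^2\,\di\nu_p=2-(2-p)\int y^2\,\di n_p<2 .
\]
The first claim follows from (\ref{answer}) and Jensen's inequality.

Now let $p\leq1$. By (\ref{nup}), the density of $\nu_p$ multiplied by
$e^{\pi y/2}$ is decreasing in $]b_p,\infty[$. Under $\nu_p$, the overshoot
$|y|-b_p$ therefore has mean at most $2/\pi$. Combining this with
(\ref{answer}) and Jensen's inequality, we can see that
\[
b_p\leq K_p\leq\int\sqrt{1+y^2}\,\di\nu_p\leq1+b_p+2/\pi .
\]
It remains to estimate $b_p$. Integrating (\ref{nup}) and using the convexity
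of $\bar k$, we obtain
\[
p=\int\bigl(\bar k(b_p-t)+\bar k(b_p+t)\bigr)n_p(t)\,\di t\geq2\bar k(b_p)
=\frac1{\sinh(\pi b_p/2)} .
\]
In the other direction,
$\Lambda\cosh\theta y=-\theta\tan\theta\cosh\theta y$, so (\ref{weak}) gives
\[
p\cosh\theta b_p\leq\sup_{y\in\bbr}
\bigl\{(1+\theta\tan\theta)\cosh\theta y-\theta y\sinh\theta y\bigr\}<\infty .
\]
The supremum does not depend on $p$. Letting $p\downarrow0$ and then
$\theta\uparrow\pi/2$, we conclude that $b_p/\ln(1/p)\to2/\pi$. \epf

\end{document}
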